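# A counting proof that retractions between finite subset spaces have large Lipschitz constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akofor and Kovalev proved that if $X$ is a normed or Hadamard space, then the Lipschitz constant of a retraction $X(n)\to X(k)$ grows at least linearly in $k$. Their proofs rest on the homotopy types of finite subset spaces of the circle and of higher-dimensional dunce hats. We prove both of their main theorems, with better constants, by one parity count in a finite grid. The proof uses no topology and quotes no theorem.

## 1. Introduction

For a metric space $X$, let $X(n)$ be the set of nonempty subsets of $X$ with at most $n$ points, with the Hausdorff metric $d_H$. For $1\le k<n$, a *retraction* $r\colon X(n)\to X(k)$ is a map that fixes every set with at most $k$ points.

### Known results

The main theorems of Akofor and Kovalev [1, Theorems 1.1 and 1.2] say the following about a Lipschitz retraction $r\colon X(n)\to X(k)$.

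**(A)** If $X$ is a real normed space with $\dim X\ge2$, then $\operatorname{Lip}(r)\ge \frac{kn}{2\pi(n-1)}-\frac12$. If $X$ is moreover a Hilbert space, then $\operatorname{Lip}(r)\ge \frac{kn}{\pi(n-1)}-1$.

**(B)** If $X$ is a nonzero real normed space or an Hadamard space with more than one point, and $k=n-1$, then $\operatorname{Lip}(r)\ge n-3$.

Their proof of (A) uses the results of Wu and Tuffley on the homology of $S^1(n)$ (see [6]), and the theorems of John and Kadets–Snobar. They deduce (B) from the case of an interval, where their bound is $n-2$ for even $n$ and $n-3$ for odd $n$ [1, Theorem 5.1]. That case uses singular homology and the homotopy types of the higher-dimensional dunce hats, determined by Andersen, Marjanović and Schori [2].

Recently Kovalev [3, §5] transferred the interval bound to other spaces by means of a distance function, and used it to improve the normed-space bound in (A). This shorter route takes the interval bound from [1], so it still depends on [2]. He also constructed $(2n-1)$-Lipschitz retractions for $X=\ell^\infty(\Gamma)$, so the linear order in (B) cannot be improved in general.

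### What is new

**Theorem.** *Let $X$ be a metric space containing an isometric copy of a nondegenerate interval. Let $1\le k<n$, and let $m$ be the largest odd integer not exceeding $k$. Then every Lipschitz retraction $r\colon X(n)\to X(k)$ satisfies*
$$\operatorname{Lip}(r)\ \ge\ m\ \ge\ k-1 .$$

Every space in (A) and (B) contains such an interval. Taking $k=n-1$ gives (B), and improves the interval bound of [1] by $1$ for both parities. Since $n/(n-1)\le 2<\pi$, both bounds in (A) are less than $k-1$, so (A) follows too.

The main novelty is the proof. We colour a finite subset of $\mathbb R$ by the number of long gaps it begins with, and count. This replaces all the topological input of [1], including [2]. It also removes the need to renormalize image sets and to check that the renormalized maps are continuous.

The counting principle is Sperner's [5], applied to the subdivision of the cube used by Kuhn [4]. We prove what we need of it. Merging a closest pair of points, and adding a distant point to change the parity, are ideas from [1]. The distance function is used as in [3].

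## 2. The count

The *gaps* of a finite subset of $\mathbb R$ are the distances between its consecutive points, listed from left to right. For $g$ in the grid $Q=\{0,1,\dots,N\}^m$, put
$$S(g)=\{0,\ g_1,\ g_1+g_2,\ \dots,\ g_1+\dots+g_m\}.$$
The gaps of $S(g)$ are the nonzero coordinates of $g$. Thus $S(g)$ has at most $m+1$ points, and at most $m$ if some coordinate of $g$ is zero.

**Lemma.** *Let $m,K,N$ be positive integers with $m$ odd and $N>2K$. Suppose that $F\colon Q\to\mathbb R(m)$ satisfies*

1. *$F(g)=S(g)$ whenever some coordinate of $g$ is $0$;*
2. *$d_H(F(g),F(g'))\le K$ whenever $\|g-g'\|_\infty\le1$.*

*Then there is $g\in Q$ with $\operatorname{diam}S(g)\ge N$ and $\operatorname{diam}F(g)\le4Km$.*

**Proof.** Call a gap *long* if it exceeds $2K$. The *colour* of $g\in Q$ is the largest $j$ such that $F(g)$ begins with $j$ long gaps. It is one of the $m$ numbers $0,\dots,m-1$.

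A *chain* is a sequence of points of $Q$ in which each step raises one coordinate by $1$, and no coordinate is raised twice. Any two points of a chain satisfy $\|g-g'\|_\infty\le1$. A *room* is a chain of $m+1$ points. A *wall* is a room with one point deleted. A *door* is a wall on which all $m$ colours occur. The *faces* of $Q$ are the sets $\{g_i=0\}$ and $\{g_i=N\}$.

*Step 1: the number of doors lying in faces is even.*

A wall obtained by deleting an inner point of a room lies in no face. It belongs to exactly two rooms, because the two steps next to the deleted point can be taken in either order.

Any other wall is a chain with exactly one constant coordinate $g_i$. It extends to a room by a step in direction $i$, either at the start (possible unless $g_i=0$) or at the end (possible unless $g_i=N$). Hence a wall belongs to exactly one room if it lies in a face, and to exactly two rooms otherwise. No wall lies in two faces.

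A room in which all colours occur repeats exactly one colour, so it has two doors. Any other room has none. The number of pairs (room, door of that room) is therefore even, and the claim follows.

*Step 2: each face $\{g_i=0\}$ contains exactly one door.*

On this face $F=S$. Write $h_1,\dots,h_{m-1}$ for the coordinates other than $g_i$, in order. A door in the face is a chain with a point of colour $m-1$, and at that point every $h_j$ exceeds $2K$. So all the $h_j$ are positive throughout the door, and they are exactly the gaps of $F$.

It follows that the colour never decreases along the door, so the colours occur in the order $0,1,\dots,m-1$. The step from colour $j-1$ to colour $j$ must raise $h_j$ from $2K$ to $2K+1$. Thus the door starts at $h=(2K,\dots,2K)$ and raises $h_1,\dots,h_{m-1}$ in this order. Conversely, this chain is a door.

*Step 3: conclusion.*

Step 2 accounts for $m$ doors, and $m$ is odd. By Step 1, some face $\{g_i=N\}$ contains a door. Let $g$ be its point of colour $m-1$. Then $\operatorname{diam}S(g)\ge N$, and $F(g)=\{b_0<\dots<b_{m-1}\}$ has only long gaps.

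Fix $1\le j\le m-1$, and let $g'$ be the point of colour $j-1$ in the same door. By hypothesis 2, $F(g')$ meets each of the $m$ disjoint intervals $[b_l-K,\,b_l+K]$. Having at most $m$ points, it consists of one point from each. Its $j$th gap is at most $2K$, so $b_j-b_{j-1}\le4K$. Summing over $j$ gives $\operatorname{diam}F(g)\le4Km$. ∎

## 3. Proof of the theorem

Let $L=\operatorname{Lip}(r)$. Since $r$ fixes singletons, $L\ge1$, so we may assume $m\ge3$. Suppose that $L<m$. Choose an integer $N$ with
$$N(1-L/m)>4m^3,$$
and put $R=2mN$, $J=[-R,R]$ and $M=5mR$.

**Passing to the line.** Rescaling the metric of $X$ does not change $L$, so we may assume that $X$ contains $[-M,M]$ isometrically. The function $f(x)=d(x,-M)-M$ is $1$-Lipschitz on $X$ and fixes each point of this interval. For $A\in J(m+1)$, define
$$
s(A)=\begin{cases}
f(r(A)) & \text{if } k=m,\\
f(r(A\cup\{M\}))\cap(-\infty,M/2) & \text{if } k=m+1.
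\end{cases}
$$
Then *$s$ is an $L$-Lipschitz map $J(m+1)\to\mathbb R(m)$ that fixes every set in $J(m)$.*

This is clear if $k=m$. If $k=m+1$, the set $A\cup\{M\}$ is within Hausdorff distance $R$ of $\{0,M\}$, which $r$ fixes. Hence $f(r(A\cup\{M\}))$ is within $LR\le M/5$ of $\{0,M\}$. It therefore consists of a nonempty near part $s(A)\subset[-M/5,M/5]$ and a nonempty far part in $[4M/5,6M/5]$. In particular $|s(A)|\le k-1=m$. Any two near points are closer to each other than to any far point, so discarding the far parts does not increase the Hausdorff distance between two such sets. Finally, if $|A|\le m$, then $r$ fixes $A\cup\{M\}$, so $s(A)=A$.

**Applying the lemma.** If $\|g-g'\|_\infty\le1$, then $d_H(S(g),S(g'))\le m$. So the lemma applies to $F=s\circ S$ with $K=m^2$. It gives a set $A=S(g)\subset[0,mN]$ with
$$D:=\operatorname{diam}A\ge N,\qquad \operatorname{diam}s(A)\le4m^3 .$$
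Since $N>4m^3$, we have $s(A)\ne A$. Thus $A$ has $m+1$ points, and it has a gap of length $\delta\le D/m$.

Replace the two ends of this gap by their midpoint. At least one of $\min A$, $\max A$ is not an end of the gap; move one such point outward by $\delta/2$. The resulting set $B\in J(m)$ satisfies $d_H(A,B)\le\delta/2$ and $\operatorname{diam}B\ge D$. Since $s(B)=B$, we get $d_H(s(A),B)\le L\delta/2$. Therefore
$$4m^3\ \ge\ \operatorname{diam}s(A)\ \ge\ \operatorname{diam}B-L\delta\ \ge\ D(1-L/m)\ \ge\ N(1-L/m),$$
contrary to the choice of $N$. ∎

**Remark.** The proof needs the values of $r$ only on subsets of $\frac12\mathbb Z\cap[-M,M]$. So the theorem holds, with the same proof, whenever $X$ contains arbitrarily long sequences $x_0,\dots,x_p$ with $d(x_i,x_j)=c|i-j|$, where $c>0$ may depend on $p$. This includes $\mathbb Z$, $\mathbb Q$, and the vertex set of any connected graph of infinite diameter.
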